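\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\calclayout

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem*{Standing}{Standing assumptions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

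\begin{document}

\title[A short proof of directional measure rigidity]{A short proof of directional measure rigidity for time-changed unipotent actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ravotti and Wei proved that a directional restriction of a time-changed abelian unipotent action is algebraic, with homogeneous ergodic measure, if its cocycle is sufficiently regular in certain compact directions. We give a short proof of this theorem. One argument covers its one-root form for $\SL_3(\R)$, its first row form for $\SL_n(\R)$, and its abstract form. In place of a construction of graph joinings, we compare the cocycle at two times a fixed distance apart. The proof also shows that, for every $n$, the hypothesis in one of the degree one directions can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

By Ratner's measure classification theorem \cite{Rat91}, the ergodic invariant probabilities of a unipotent flow are homogeneous. A source of this rigidity is shearing: nearby orbits separate polynomially, and they first become visibly distinct by a translation commuting with the flow. This mechanism was developed by Ratner \cite{Rat83} and Witte \cite{Wit85}; see \cite{Mor05} for an exposition.

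Shearing persists under sufficiently regular time changes. Ratner \cite{Rat86} used this to study isomorphisms between time-changed horocycle flows, with regularity imposed along the rotation subgroup. Time changes of other unipotent flows were studied by Tang \cite{Tan22}, by Artigiani, Flaminio and Ravotti \cite{AFR24}, by Lindenstrauss and Wei \cite{LW25}, and by Nguyen and Wei \cite{NW26}.

In higher rank there is more freedom. Rudolph \cite{Rud79} showed that orbit equivalences which are smooth along orbits do not distinguish free ergodic $\R^d$-actions when $d\geq2$. Moreover, a one-parameter subgroup of a time-changed $\R^d$-action may move in a variable direction inside each leaf, as do the parabolic perturbations of Ravotti \cite{Rav19}. Ravotti and Wei \cite{RW26} found quantitative conditions which force such a directional flow to be algebraic, and showed that the principal thresholds are sharp. Their proof builds graph joinings from pairs of orbits, derives commutation relations from them, and has an additional argument for $\SL_3(\R)$.

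\medskip

The purpose of this note is to prove their rigidity theorem directly from the cocycle identity. The proof consists of two short propositions and a verification of their hypotheses. Ratner's theorem is quoted at the end to identify the measure, and no result of \cite{RW26} is assumed. The sharpness examples and the results on smooth conjugacy and asymptotics in \cite{RW26} are not treated here.

\subsection*{Setting}
Let $G$ be a connected semisimple real linear group with Lie algebra $\fg$, let $\Gamma<G$ be a lattice, and put $X=G/\Gamma$. Let $\fu<\fg$ be an abelian subalgebra of nilpotent elements, equipped with a Euclidean norm. A \emph{continuous time change} of the action of $\exp(\fu)$ is a continuous map $\rho:X\times\fu\to\fu$ such that
\[
\rho(x,p+q)=\rho(x,p)+\rho(\exp(p)x,q),
\]
each $\rho(x,\cdot)$ is bijective, and the inverses $\tau(x,\cdot)$ are jointly continuous. It defines the action $\alpha_wx=\exp(\tau(x,w))x$.

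\begin{Standing}
We fix $v\in\fu\setminus\{0\}$ and write
\[
\beta(x,t)=\tau(x,tv),\qquad T_tx=\alpha_{tv}x=\exp(\beta(x,t))x.
\]
The measure $\nu$ is an ergodic $T$-invariant Borel probability with \emph{drift} $V\in\fu\setminus\{0\}$, that is,
\begin{equation}\label{eq:drift}
\lim_{t\to+\infty}\beta(x,t)/t=V\qquad\text{for $\nu$-a.e.\ $x$.}
\end{equation}
For $g\in G$ we put
\[
\Delta_g(x,t)=\beta(gx,t)-\beta(x,t).
\]
\end{Standing}

We call $(T,\nu)$ \emph{algebraic} if the following two statements hold:
\begin{enumerate}[label=(\alph*)]
\item $\beta(x,t)=tV$, and hence $T_tx=\exp(tV)x$, for all $x\in\supp\nu$ and $t\in\R$;
\item $\nu$ is the $L$-invariant probability on a closed orbit of a closed connected subgroup $L<G$ containing $\exp(\R V)$.
\end{enumerate}

The \emph{first row action} is the case $G=\SL_n(\R)$, $n\geq3$, and $\fu=\fh_n=\operatorname{span}\{E_{12},\dots,E_{1n}\}$. As in \cite{RW26}, hypotheses on this action are imposed in normalized coordinates, in which $V=E_{12}$ (see \S\ref{sec:cocycle}). We set
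\[
K_2=E_{21}-E_{12},\qquad K_j=E_{j2}-E_{2j}\quad(3\leq j\leq n).
\]

\subsection*{The case of \texorpdfstring{$\SL_3(\R)$}{SL3R}}
The first statement is \cite[Theorem~1.3]{RW26}.

\begin{Theorem}[One-root rigidity]\label{thm:oneRoot}
Consider the first row action with $n=3$, in normalized coordinates. Suppose that there are $C,s_0,\delta>0$ and $0\leq\gamma<2\delta$ such that
\[
\norm{\Delta_{\exp(sK_2)}(\cdot,t)}_{L^2(\nu)}\leq C\abs{s}^{\delta}(1+t)^{\gamma},\qquad \abs{s}\leq s_0,\quad t\geq0.
\]
Then $(T,\nu)$ is algebraic.
\end{Theorem}

\subsection*{Ratner frames}
For general $G$, the role of $K_2$ is played by a finite family of directions.

\begin{Definition}[Ratner frame]\label{def:frame}
A Ratner frame is a family $(K_i,d_i,A_i)_{i=1}^m$, with $K_i\in\fg$ and integers $d_i\geq1$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\ad_Z^{d_i+1}K_i=0$ for every $Z\in\fu$, and $A_i=\frac{1}{d_i!}\ad_V^{d_i}K_i$;
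\item the $A_i$ span a subspace of $\fu$ which contains $V$ and has codimension at most one.
\end{enumerate}
\end{Definition}

The compact Ratner frames of \cite[Definition~1.6]{RW26} are the special case in which the $A_i$ form a basis of $\fu$ and each $\exp(\R K_i)$ is relatively compact.

\begin{Definition}[Regular frames]\label{def:regular}
A Ratner frame is \emph{pointwise regular} if there are $C,s_0,\delta_i>0$ and $0\leq\gamma_i<d_i\delta_i$ such that, for every $i$,
\[
\sup_{x\in X}\norm{\Delta_{\exp(sK_i)}(x,t)}\leq C\abs{s}^{\delta_i}(1+t)^{\gamma_i},\qquad \abs{s}\leq s_0,\quad t\geq0.
\]
It is \emph{correlation regular} if there are $\chi>0$ and $\kappa>1-\frac12\min\{\chi,1\}$ with the following property. For each $b\in\R^m$ there is $C>0$ such that, for all small $\eps>0$ and $g=\exp\big(\sum_ib_i\eps^{d_i}K_i\big)$, the map $t\mapsto\Delta_g(\cdot,t)$ from $[0,\infty)$ to $L^2(\nu,\fu)$ is locally absolutely continuous, and its derivative $D$ satisfies
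\[
\abs{\langle D(u),D(w)\rangle_{L^2(\nu,\fu)}}\leq C\eps^{2\kappa}(1+\abs{u-w})^{-\chi}\qquad\text{for a.e.\ $u,w\geq0$.}
\]
\end{Definition}

In \cite[Definitions~1.9 and~3.3]{RW26} the last bound is required locally uniformly in $b$, with the factor $(\sum_i\eps^{d_i\delta_i})^2$ and $\kappa=\min_id_i\delta_i$. That factor is at most $m^2\eps^{2\kappa}$ for $\eps\leq1$. The next theorem therefore contains \cite[Theorem~1.7]{RW26}.

\begin{Theorem}[Frame rigidity]\label{thm:frame}
If some Ratner frame is pointwise regular or correlation regular, then $(T,\nu)$ is algebraic.
\end{Theorem}

\subsection*{Further forms of the theorem}
For the first row action, put $d_2=2$ and $d_j=1$ for $j\geq3$.

\begin{Corollary}[First row rigidity]\label{cor:firstRow}
Consider the first row action with $n\geq3$, in normalized coordinates. Let $J\subset\{2,\dots,n\}$ contain $2$ and omit at most one index. Then $(K_j,d_j,-E_{1j})_{j\in J}$ is a Ratner frame. If it is pointwise regular or correlation regular, then $(T,\nu)$ is algebraic.
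\end{Corollary}

The choice $J=\{2,\dots,n\}$ gives Theorem~1.10 and Corollary~1.12 of \cite{RW26}, and $n=3$, $J=\{2\}$ gives Corollary~1.5 there. For $n\geq4$, the possibility of omitting an index appears to be new. In \S\ref{sec:subactions} we also deduce the extension to higher dimensional subactions, \cite[Theorem~1.13]{RW26}.

\subsection*{Overview of the argument}
Let $g$ be a perturbation of size $k^{-d}$ in a frame direction of degree $d$. By shearing, $T_kgx=h(x)T_kx$, where for most $x$ the element $h(x)$ is close to a prescribed translation $\exp(B)$. Let both points move for a further fixed time $\sigma$. The cocycle identity gives
\[
\beta(h(x)T_kx,\sigma)-\beta(T_kx,\sigma)=\Delta_g(x,k+\sigma)-\Delta_g(x,k).
\]
The right side is small by hypothesis, and $T_kx$ is distributed according to $\nu$. In the limit, $\beta$ is unchanged by $\exp(B)$ on $\supp\nu$. This observation takes the place of the generic points, empirical measures, tightness, graph joinings and stabilizers in \cite[\S\S3--4]{RW26}.

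It remains to handle the one direction of $\fu$ which the frame may miss. We show that the zero set of the corresponding coordinate of $\beta(\cdot,\sigma)$ in $\supp\nu$ is flow invariant. This coordinate then keeps its sign along each orbit, and it vanishes because its drift is zero. This replaces the analysis of lines in the plane and closed subgroups of $\R$ in \cite[Theorem~6.3]{RW26}, and works in any dimension.

Several ingredients are taken from \cite{RW26} and reproved here. The formula for $h(x)$ is Lemma~3.6 there. The perturbations and computations in \S\ref{sec:frames} follow Lemmas~3.7, 3.10, 3.12, 3.13 and~5.1 there. The idea of playing a sign against the drift, by means of a truncation, comes from the proof of Theorem~6.3 there.

\subsection*{Organization of the paper}
Section~\ref{sec:cocycle} recalls the cocycle identity and the normalization. Sections~\ref{sec:shearing} and~\ref{sec:rigidity} contain the two propositions. Section~\ref{sec:frames} checks their hypotheses and proves the results above, and Section~\ref{sec:subactions} treats subactions.

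\section{Cocycle identities and normalization}\label{sec:cocycle}

This section contains the standard facts about time changes that we need. Taking $p=q=0$ in the identity for $\rho$ gives $\rho(x,0)=0$, so $\tau(x,0)=0$. Taking $p=\tau(x,w)$ and $q=\tau(\alpha_wx,z)$ gives $\rho(x,p+q)=w+z$, which means that
\begin{equation}\label{eq:tau}
\tau(x,w+z)=\tau(x,w)+\tau(\alpha_wx,z).
\end{equation}
As $\fu$ is abelian, $\alpha$ is a continuous action. In particular $T$ is a continuous flow, and
\begin{equation}\label{eq:cocycle}
\beta(x,t+\sigma)=\beta(x,t)+\beta(T_tx,\sigma).
\end{equation}
We write $Y=\supp\nu$. This set is $T$-invariant and has full measure, and two continuous functions which agree almost everywhere agree on $Y$.

For the first row action, \emph{normalized coordinates} are obtained from any $a\in G$ with $\Ad_a\fh_n=\fh_n$ and $\Ad_aV=E_{12}$. One choice is $a=\diag(1,A)$, where $A\in\SL_{n-1}(\R)$ has first row $(V_{12},\dots,V_{1n})$; another is used in \cite{RW26}. Conjugation by $a$ maps $G/\Gamma$ to $G/a\Gamma a^{-1}$, and carries $(\rho,v,\nu)$ to a system of the same kind with cocycle $\Ad_a\beta$ and drift $E_{12}$. The new system is algebraic if and only if the original one is.

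\section{Shearing gives invariance of the cocycle}\label{sec:shearing}

In this section we show that $\beta$ is unchanged by the translations that arise from shearing. Limits in $k$ are taken over the positive integers, and convergence in measure refers to $\nu$.

\begin{Definition}[Shearing limit]\label{def:shear}
An element $B\in\fu$ is a shearing limit if there are $g_k\in G$ such that:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\exp(\beta(x,k))\,g_k\exp(-\beta(x,k))\to\exp(B)$ for $\nu$-a.e.\ $x$;
\item\label{S2} $\Delta_{g_k}(\cdot,k+\sigma)\to0$ in measure, for each $\sigma\in\R$.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{prop:invariance}
If $B$ is a shearing limit, then $\beta(\exp(B)y,\sigma)=\beta(y,\sigma)$ for all $y\in Y$ and $\sigma\in\R$.
\end{Proposition}

\begin{proof}
Fix $\sigma$. Since $\fu$ is abelian, $T_kg_kx=h_k(x)T_kx$, where
\[
h_k(x)=\exp(\Delta_{g_k}(x,k))\cdot\exp(\beta(x,k))\,g_k\exp(-\beta(x,k)).
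\]
By \ref{S1} and \ref{S2}, $h_k\to\exp(B)$ in measure. Subtract \eqref{eq:cocycle} at $x$ from \eqref{eq:cocycle} at $g_kx$, with $t=k$:
\[
\beta(h_k(x)T_kx,\sigma)-\beta(T_kx,\sigma)=\Delta_{g_k}(x,k+\sigma)-\Delta_{g_k}(x,k).
\]
The right side tends to $0$ in measure by \ref{S2}. Now substitute $x=T_{-k}y$. Since $T_{-k}$ preserves $\nu$,
\[
h_k(T_{-k}y)\longrightarrow\exp(B)\qquad\text{and}\qquad \beta\big(h_k(T_{-k}y)y,\sigma\big)-\beta(y,\sigma)\longrightarrow0
\]
in measure, as functions of $y$. Along a subsequence both limits hold almost everywhere. By continuity of $\beta$, the required identity holds for almost every $y$, and hence on $Y$.
\end{proof}

\section{Invariance in codimension one implies rigidity}\label{sec:rigidity}

We next show that invariance of $\beta$ along a hyperplane containing the drift determines $\beta$ on $Y$.

\begin{Proposition}\label{prop:linear}
Let $\fw\subset\fu$ be a subspace of codimension at most one containing $V$. Suppose that $\beta(\exp(B)y,t)=\beta(y,t)$ for all $B\in\fw$, $y\in Y$ and $t\in\R$. Then $\beta(y,t)=tV$ for all $y\in Y$ and $t\in\R$.
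\end{Proposition}

\begin{proof}
Write $\fw=\ker\ell$ for a linear form $\ell$ on $\fu$, possibly zero. Fix $\sigma>0$ and put $f=\beta(\cdot,\sigma)$ and $c=\ell\circ f$. Expanding $\beta(y,t+\sigma)$ by \eqref{eq:cocycle} in the two possible orders gives
\[
f(T_ty)-f(y)=\beta(T_\sigma y,t)-\beta(y,t)=\beta(\exp(f(y))y,t)-\beta(y,t).
\]
By hypothesis, it follows that
\begin{equation}\label{eq:constant}
\text{if $y\in Y$ and $c(y)=0$, then $f$ is constant on the $T$-orbit of $y$.}
\end{equation}
So on each orbit in $Y$ the continuous function $c$ vanishes everywhere or nowhere, and in neither case does it change sign. Since $\beta(y,k\sigma)=\sum_{j=0}^{k-1}f(T_{j\sigma}y)$, we get
\[
\frac1k\sum_{j=0}^{k-1}\min\{1,\abs{c(T_{j\sigma}y)}\}\leq\min\Big\{1,\frac{\abs{\ell(\beta(y,k\sigma))}}{k}\Big\},\qquad y\in Y.
\]
The left side has integral $\int\min\{1,\abs{c}\}\,d\nu$ for every $k$. The integral of the right side tends to $0$ by \eqref{eq:drift}, $\ell(V)=0$ and bounded convergence. Thus $c=0$ almost everywhere.

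Now \eqref{eq:constant} and \eqref{eq:drift} give $f(y)=\beta(y,k\sigma)/k\to\sigma V$ for almost every $y$, so $f=\sigma V$ on $Y$. For negative times, use $\beta(y,-\sigma)=-\beta(T_{-\sigma}y,\sigma)$.
\end{proof}

To identify $\nu$ we quote Ratner's theorem \cite{Rat91}, see also \cite[\S1.3]{Mor05}, in the following form. \emph{Let $\Gamma$ be a lattice in a connected Lie group $G$, and let $U<G$ be an $\Ad$-unipotent one-parameter subgroup. Every ergodic $U$-invariant Borel probability on $G/\Gamma$ is the $L$-invariant probability on a closed orbit of some closed connected subgroup $L$ containing $U$.}

\begin{Theorem}[Rigidity criterion]\label{thm:criterion}
Let $\fw\subset\fu$ be a subspace of codimension at most one containing $V$. If every element of $\fw$ is a shearing limit, then $(T,\nu)$ is algebraic.
\end{Theorem}

\begin{proof}
By Propositions~\ref{prop:invariance} and~\ref{prop:linear}, $\beta(y,t)=tV$ on $Y$. The flows $T_t$ and $\exp(tV)$ therefore coincide on $Y$, so $\nu$ is invariant and ergodic for $\exp(\R V)$. Apply Ratner's theorem.
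\end{proof}

Only this last step uses the ergodicity of $\nu$. The appeal to Ratner's theorem, which is also made in \cite{RW26}, is inherent in the statements: for the trivial time change $\Delta_g$ vanishes, and conclusion (b) is Ratner's theorem for $\exp(\R V)$.

\section{Ratner frames}\label{sec:frames}

We now produce shearing limits. Condition \ref{S1} is a property of the frame, and condition \ref{S2} comes from its regularity.

\begin{Lemma}\label{lem:polynomial}
Let $(K_i,d_i,A_i)_{i=1}^m$ be a Ratner frame, let $b\in\R^m$, and put $B=\sum_ib_iA_i$. Then \ref{S1} holds for each of the sequences
\[
g_k=\exp\Big(\sum_{i=1}^mb_ik^{-d_i}K_i\Big),\qquad g_k'=\prod_{i=1}^m\exp\big(b_ik^{-d_i}K_i\big).
\]
\end{Lemma}

\begin{proof}
For almost every $x$ we have $V_k=\beta(x,k)/k\to V$, and then
\[
\Ad_{\exp(\beta(x,k))}\big(k^{-d_i}K_i\big)=\sum_{j=0}^{d_i}\frac{k^{j-d_i}}{j!}\ad_{V_k}^jK_i\longrightarrow A_i.
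\]
The conjugates of $g_k$ and $g_k'$ thus tend to $\exp(B)$ and $\prod_i\exp(b_iA_i)$, respectively. These are equal because $\fu$ is abelian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
Fix $b\in\R^m$ and $\sigma\in\R$. By Theorem~\ref{thm:criterion} and Lemma~\ref{lem:polynomial}, it suffices to check \ref{S2} for $g_k'$ in the pointwise case and for $g_k$ in the correlation case.

\medskip\noindent\emph{Pointwise regularity.}
Since $\Delta_{gh}(x,t)=\Delta_g(hx,t)+\Delta_h(x,t)$, for large $k$ we have
\[
\sup_{x\in X}\norm{\Delta_{g_k'}(x,k+\sigma)}\leq C\sum_{i=1}^m\abs{b_i}^{\delta_i}k^{-d_i\delta_i}(1+k+\sigma)^{\gamma_i}.
\]
This tends to $0$ because $\gamma_i<d_i\delta_i$.

\medskip\noindent\emph{Correlation regularity.}
The inequality for $\kappa$ is strict, so after decreasing $\chi$ we may assume that $0<\chi<1$ and $2\kappa>2-\chi$. Take $\eps=1/k$ and $t=k+\sigma$, with $k$ large. Since $\Delta_{g_k}(\cdot,0)=0$, we have $\Delta_{g_k}(\cdot,t)=\int_0^tD(u)\,du$ in $L^2(\nu,\fu)$. Hence
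\[
\norm{\Delta_{g_k}(\cdot,t)}_{L^2(\nu)}^2\leq Ck^{-2\kappa}\int_0^t\!\!\int_0^t\abs{u-w}^{-\chi}\,du\,dw\leq\frac{2C}{1-\chi}\,k^{-2\kappa}t^{2-\chi}\longrightarrow0.\qedhere
\]
\end{proof}

We turn to the first row action, with $V=E_{12}$.

\begin{proof}[Proof of Corollary~\ref{cor:firstRow}]
Every $Z\in\fh_n$ has the form $e_1z^{\mathrm T}$ with $z_1=0$, so $Z^2=0$. For any matrix $K$ this gives
\[
\ad_Z^2K=-2ZKZ=-2(z^{\mathrm T}Ke_1)Z,\qquad \ad_Z^3K=0.
\]
As $K_2e_1=e_2$, we get $\frac12\ad_V^2K_2=-E_{12}$. For $j\geq3$ we have $K_je_1=0$, so $\ad_Z^2K_j=0$ and $\ad_VK_j=E_{12}K_j=-E_{1j}$. The span of the $E_{1j}$, $j\in J$, contains $V$ and has codimension at most one in $\fh_n$. The family is therefore a Ratner frame, and Theorem~\ref{thm:frame} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oneRoot}]
For $n=3$, the single triple $(K_2,2,-V)$ is a Ratner frame by Corollary~\ref{cor:firstRow}. Let $b\in\R$. By Lemma~\ref{lem:polynomial}, the sequence $g_k=\exp(bk^{-2}K_2)$ satisfies \ref{S1} with $B=-bV$. It satisfies \ref{S2} because, for large $k$,
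\[
\norm{\Delta_{g_k}(\cdot,k+\sigma)}_{L^2(\nu)}\leq C\abs{b}^{\delta}k^{-2\delta}(1+k+\sigma)^{\gamma}\longrightarrow0.
\]
Apply Theorem~\ref{thm:criterion} with $\fw=\R V$.
\end{proof}

\section{Higher-dimensional subactions}\label{sec:subactions}

Finally, we recover \cite[Theorem~1.13 and Corollary~7.4]{RW26}. The argument is the one given there, shortened by the fact that our conclusion holds at every point of the support.

Let $P\subset\fu$ be a nonzero subspace, and let $\nu$ now be a probability invariant under $\alpha_p$ for all $p\in P$. Assume that each $\tau(x,\cdot)|_P$ is differentiable at $0$, and that its derivative $M(x)\in\operatorname{Hom}(P,\fu)$ is a continuous and $\nu$-integrable function of $x$. Put $\mathcal V=\int_XM\,d\nu$.

\begin{Corollary}[Subaction rigidity]\label{cor:subaction}
Let $p_1,\dots,p_r$ be a basis of $P$. Suppose that, for each $i$, the flow $t\mapsto\alpha_{tp_i}$ is $\nu$-ergodic, $\mathcal Vp_i\neq0$, and the regularity hypothesis of Theorem~\ref{thm:oneRoot}, Theorem~\ref{thm:frame} or Corollary~\ref{cor:firstRow} holds for this flow with $V=\mathcal Vp_i$. Then $\tau(x,p)=\mathcal Vp$ for all $x\in\supp\nu$ and $p\in P$, and $\nu$ is homogeneous.
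\end{Corollary}

\begin{proof}
By \eqref{eq:tau}, the function $t\mapsto\tau(x,tp_i)$ has continuous derivative $M(\alpha_{tp_i}x)p_i$. By Birkhoff's theorem, the $i$-th flow has drift $\mathcal Vp_i$. It is therefore algebraic: $\nu$ is homogeneous, and $\tau(x,tp_i)=t\mathcal Vp_i$ for $x\in\supp\nu$ and $t\in\R$. Since $\supp\nu$ is invariant under every $\alpha_p$ with $p\in P$, repeated use of \eqref{eq:tau} gives $\tau(x,\sum_it_ip_i)=\sum_it_i\mathcal Vp_i$ on $\supp\nu$.
\end{proof}

\begin{thebibliography}{AFR24}

\bibitem[AFR24]{AFR24}
M.~Artigiani, L.~Flaminio, and D.~Ravotti, \emph{On rigidity properties of time-changes of unipotent flows}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), published online (2024); arXiv:2209.01253.

\bibitem[LW25]{LW25}
E.~Lindenstrauss and D.~Wei, \emph{Time change rigidity for unipotent flows}, arXiv:2502.08081 (2025).

\bibitem[Mor05]{Mor05}
D.~W. Morris, \emph{Ratner's theorems on unipotent flows}, Chicago Lectures in Mathematics, University of Chicago Press, 2005.

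\bibitem[NW26]{NW26}
H.-H. Nguyen and D.~Wei, \emph{Rigidity of time changes of $\mathfrak{sl}_2$-induced unipotent flows on finite volume quotients}, arXiv:2611.15182 (2026).

\bibitem[Rat83]{Rat83}
M.~Ratner, \emph{Horocycle flows, joinings and rigidity of products}, Ann. of Math. (2) \textbf{118} (1983), 277--313.

\bibitem[Rat86]{Rat86}
M.~Ratner, \emph{Rigidity of time changes for horocycle flows}, Acta Math. \textbf{156} (1986), 1--32.

\bibitem[Rat91]{Rat91}
M.~Ratner, \emph{On Raghunathan's measure conjecture}, Ann. of Math. (2) \textbf{134} (1991), 545--607.

\bibitem[Rav19]{Rav19}
D.~Ravotti, \emph{Parabolic perturbations of unipotent flows on compact quotients of $\mathrm{SL}(3,\mathbb R)$}, Comm. Math. Phys. \textbf{371} (2019), 331--351.

\bibitem[RW26]{RW26}
D.~Ravotti and D.~Wei, \emph{Directional measure rigidity for time-changed first row unipotent actions}, arXiv:2610.03903 (2026).

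\bibitem[Rud79]{Rud79}
D.~J. Rudolph, \emph{Smooth orbit equivalence of ergodic $\mathbf R^d$ actions, $d\geq2$}, Trans. Amer. Math. Soc. \textbf{253} (1979), 291--302.

\bibitem[Tan22]{Tan22}
S.~Tang, \emph{New time-changes of unipotent flows on quotients of Lorentz groups}, J. Mod. Dyn. \textbf{18} (2022), 13--67.

\bibitem[Wit85]{Wit85}
D.~Witte, \emph{Rigidity of some translations on homogeneous spaces}, Invent. Math. \textbf{81} (1985), 1--27.

\end{thebibliography}

\end{document}
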